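\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Transitive graphs of slowest superlinear growth]{Transitive graphs that grow more slowly than the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Justin and of Wilkie and van den Dries, a finitely generated group is virtually cyclic if, for a single $n\ge1$, its sphere of radius $n$ has at most $n$ elements or its ball of radius $n$ has at most $\frac12n^2$ elements. We show that for large $n$ the best possible leading terms in these statements are $2n$ and $\frac98n^2$, and that the same is true for vertex-transitive graphs. Both are attained by the truncated hexagonal tiling, which is the unique slowest-growing vertex-transitive graph of superlinear growth. More generally, a vertex-transitive graph with one ball of radius $n$ and size less than $2n^2-Cn$ either grows at most linearly or is one of the four Archimedean tilings of degree three. The proof combines the finitary form of Trofimov's theorem with a study of periodic graphs in the plane.
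\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a \emph{transitive graph}, by which we always mean a connected, locally finite, simple graph whose automorphism group is transitive on vertices. Fix a vertex $o$, and write
\[
\beta_X(n)=|\{x:d(o,x)\le n\}|,\qquad\sigma_X(n)=|\{x:d(o,x)=n\}|
\]
for the sizes of balls and spheres. We say that $X$ has \emph{superlinear growth} if $\beta_X(n)/n$ is unbounded. A Cayley graph has superlinear growth exactly when the group is not virtually cyclic.

One of the earliest results on the growth of groups is that superlinear growth is visible at every radius. By the work of Justin \cite{justin} and of Wilkie and van den Dries \cite{wvdd}, a Cayley graph of superlinear growth satisfies
\begin{equation}\label{eq:classical}
\sigma_X(n)\ge n+1,\qquad\text{and hence}\qquad\beta_X(n)\ge\tfrac12(n+1)(n+2),
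\end{equation}
for all $n$. Imrich and Seifter sharpened the accompanying bound on the index of a cyclic subgroup \cite{is.groups}, and studied the same gap for transitive graphs \cite{is.graphs}. More recently, Tessera and Tointon \cite{tt} obtained a structure theorem for transitive graphs with one ball of polynomial size, and Lyons, Mann, Tessera and Tointon \cite{lmtt} gave explicit constants $\varepsilon_d>0$ such that $\beta_X(n)\ge\varepsilon_dn^d$ in every Cayley graph of growth degree at least $d$. To our knowledge, the best constant in such a bound has not been determined for any $d\ge2$, even for large $n$.

Our purpose is to find the best leading constants in both parts of \eqref{eq:classical}. The answer involves the four Archimedean tilings of degree three, which we regard as graphs and name, as usual, by the faces around a vertex. Each satisfies $\beta_X(n)=cn^2+O(n)$, with the following values of $c$.
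\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
X&3.12^2&4.6.12&4.8^2&6^3\\\hline
c&9/8&6/5&4/3&3/2
\end{array}
\end{equation}
The square lattice, in comparison, has $\beta_X(n)=2n^2+2n+1$. Our main result is that nothing else lies between linear growth and the square lattice, and that this too is visible at a single radius.

\begin{theorem}[Graphs slower than the square lattice]\label{thm:main}
There is an absolute constant $C$ with the following property. If $X$ is a transitive graph of superlinear growth, and $X$ is not isomorphic to any of the tilings $3.12^2$, $4.6.12$, $4.8^2$ and $6^3$, then
\[
\beta_X(n)\ge2n^2-Cn\qquad\text{for every }n\ge1.
\]
\end{theorem}

No bound on the degree of $X$ is assumed, nor that $X$ is planar or has polynomial growth. We now turn to the two inequalities in \eqref{eq:classical}.

\subsection{Balls}
Write $T$ for the truncated hexagonal tiling $3.12^2$. It is the Cayley graph of the group $\langle a,b\mid a^2=b^3=(ab)^6=1\rangle$, so it serves as an extremal example for groups as well as for graphs.

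\begin{corollary}[The slowest graph]\label{cor:slowest}
There is an absolute constant $n_0$ such that every transitive graph $X\not\cong T$ of superlinear growth satisfies $\beta_X(n)>\beta_T(n)=\frac98n^2+O(n)$ for all $n\ge n_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:table} we have $\beta_X(n)\ge\frac65n^2-O(n)$, with an absolute implied constant.
\end{proof}

Thus, for $n\ge n_0$, a group with a ball of radius $n$ and size less than $\beta_T(n)$ is virtually cyclic, and this threshold cannot be raised even by one.

\subsection{Spheres}
Sphere sizes can oscillate, so they are not determined to leading order by the asymptotics of balls. Indeed, Goodman-Strauss and Sloane \cite{gss} showed that
\begin{equation}\label{eq:T}
\sigma_T(4k)=10k-2,\quad\sigma_T(4k+1)=9k+3,\quad\sigma_T(4k+2)=8k+6,\quad\sigma_T(4k+3)=9k+6
\end{equation}
for $k\ge1$. In particular $\sigma_T(n)=2n+2$ for infinitely many $n$, and so the following bound is optimal up to the additive constant.

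\begin{theorem}[Sharp lower bound for spheres]\label{thm:spheres}
There is an absolute constant $C'$ such that every transitive graph $X$ of superlinear growth satisfies $\sigma_X(n)\ge2n-C'$ for every $n\ge1$.
\end{theorem}

\begin{remark*}
The first entry of \eqref{eq:table} follows from \eqref{eq:T}. The tilings $4.6.12$, $4.8^2$ and $6^3$ are the Cayley graphs of the Euclidean triangle reflection groups of types $(2,3,6)$, $(2,4,4)$ and $(3,3,3)$. By Bott's formula \cite[\S8.9]{humphreys} they satisfy
\begin{equation}\label{eq:bott}
\sum_{n\ge0}\sigma_X(n)t^n=\frac{(1+t)(1+t+\dots+t^e)}{(1-t)(1-t^e)},\qquad\text{so that}\qquad\sigma_X(n)=\frac{2(e+1)}{e}\,n+O(1),
\end{equation}
with $e=5,3,2$ respectively. This gives the other entries.
\end{remark*}

The uniformity in $X$ comes from the theorem of Tessera and Tointon, which rests on the structure theorem for approximate groups of Breuillard, Green and Tao \cite{bgt}. For this reason our proof gives no numerical values for $C$, $C'$ or $n_0$, and does not improve \eqref{eq:classical} at small radii.

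\medskip
\noindent\emph{Question:} Is $\sigma_X(n)\ge2n$ for every $n$ and every transitive graph $X$ of superlinear growth? The graph $T$ gives equality at $n=2,3,4$.
\medskip

Section \ref{sec:cryst} introduces graphs with a transitive plane crystallographic group, and expresses their growth in terms of the area of a polygon. In Section \ref{sec:reduction} we reduce Theorem \ref{thm:main} to a classification of the graphs of this kind that grow more slowly than the square lattice. The classification, which needs no computer search, occupies Section \ref{sec:class}. Theorem \ref{thm:spheres} is deduced in Section \ref{sec:spheres} by counting periodic paths that cross a sphere.

\section{Crystallographic graphs}\label{sec:cryst}

Recall that a plane crystallographic group $G$ is a discrete cocompact group of isometries of $\R^2$. Its translations form a lattice $\Lambda$, which we always scale to have covolume $1$. Its point group $F=G/\Lambda\le O(2)$ is a rotation group $C_k$ or a dihedral group $D_k$ of order $2k$, where $k\in\{1,2,3,4,6\}$.

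\begin{definition}[Crystallographic graph]
A transitive graph $Y$ is \emph{crystallographic} if some plane crystallographic group $G$ acts on it vertex-transitively with finite vertex stabilisers.
\end{definition}

Such a graph need not be planar, and its degree can be arbitrarily large. We fix notation for it that will be used throughout.

Being torsion-free, $\Lambda$ acts freely on the vertices of $Y$ and reverses no edge. Hence $Y$ is a covering, with deck group $\Lambda$, of a finite graph $Q=Y/\Lambda$, which may have loops and multiple edges. Let $m$ be the number of vertices of $Q$. The group $F$ acts on $Q$ vertex-transitively, so $m$ divides $|F|$ and $m\le12$. We have $m=|F|$ exactly when $G$ acts freely on the vertices of $Y$.

A closed walk $\gamma$ in $Q$ lifts to a walk from a vertex $y$ to $\lambda y$ for some $\lambda\in\Lambda$. We call $\lambda$ the \emph{vector} of $\gamma$ and denote it by $v(\gamma)$. This defines an $F$-equivariant surjection
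\begin{equation}\label{eq:hom}
H_1(Q;\Z)\to\Lambda,
\end{equation}
whose kernel determines the covering $Y$. By a \emph{cycle} we mean a closed walk with no repeated vertices or edges. This includes loops, and $2$-cycles formed by two parallel edges. Loops and $2$-cycles have non-zero vectors, because $Y$ is simple.

Writing $|\gamma|$ for the length of $\gamma$, set
\[
P=\conv\{v(\gamma)/|\gamma|:\gamma\text{ a cycle in }Q\},\qquad c(Y)=m\cdot\area(P).
\]
Then $P$ is a centrally symmetric, $F$-invariant polygon with non-empty interior. Every closed walk $\gamma$ is homologous to a sum of cycles of total length at most $|\gamma|$, and so
\begin{equation}\label{eq:walk}
v(\gamma)\in|\gamma|P.
\end{equation}
The polygon $P$ is the cycles figure of Eon \cite{eon} and the velocity polytope of Fritz \cite{fritz}. The following lemma is well known; see these papers and \cite{burago}. Let $\|\cdot\|$ be the norm with unit ball $P$, and fix a $\Lambda$-equivariant map $\phi$ from the vertices of $Y$ to $\R^2$ with $\phi(o)=0$.

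\begin{lemma}\label{lem:shape}
We have $d(o,y)=\|\phi(y)\|+O_Y(1)$ for all vertices $y$. In particular, $\beta_Y(n)=c(Y)n^2+O_Y(n)$.
\end{lemma}

\begin{proof}
It suffices to treat $y=\lambda o$ with $\lambda\in\Lambda$. By \eqref{eq:walk}, $d(o,\lambda o)\ge\|\lambda\|$. Conversely, $Q$ has diameter at most $11$, so for any two cycles $\gamma,\gamma'$ and integers $a,b$ we have
\begin{equation}\label{eq:two}
d\big(o,(av(\gamma)+bv(\gamma'))o\big)\le|a||\gamma|+|b||\gamma'|+44.
\end{equation}
Choose $\gamma,\gamma'$ giving the endpoints of an edge of $P$ whose cone contains $\lambda$. Then $\lambda=sv(\gamma)+tv(\gamma')$ with $s,t\ge0$ and $\|\lambda\|=s|\gamma|+t|\gamma'|$. Apply \eqref{eq:two} with $a=\lfloor s\rfloor$ and $b=\lfloor t\rfloor$, noting that the remainder lies in a fixed finite subset of $\Lambda$. The second assertion follows by counting the points of $nP$ in each of $m$ translates of $\Lambda$.
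\end{proof}

The implied constants depend on $Y$. The next lemma will allow us to make them uniform.

\begin{lemma}\label{lem:finite}
For every $A\ge1$ there are an integer $n_1(A)$ and a finite family $\mathcal Y_A$ of crystallographic graphs such that, if $Y$ is crystallographic and $\beta_Y(n)\le An^2$ for some $n\ge n_1(A)$, then $Y$ is isomorphic to a member of $\mathcal Y_A$.
\end{lemma}

\begin{proof}
Fix an integer $K>576A$ and put $n_1=2K+88$. Choose vectors $v,w$ of cycles so that $D=|\det(v,w)|$ is as large as possible. Then $\Lambda'=\Z v+\Z w$ has index $D\ge1$ in $\Lambda$.

Suppose that $D\ge K$. The connected graph $Y/\Lambda'$ has at least $K$ vertices, so there are vertices $y_1,\dots,y_K$ within distance $K$ of $o$ that lie in different $\Lambda'$-orbits. The vertices $(av+bw)y_j$ are all distinct, and by \eqref{eq:two} they lie within distance $n$ of $o$ whenever $|a|+|b|\le n/24$. There are at least $(n/24)^2$ such pairs $(a,b)$, so $\beta_Y(n)\ge Kn^2/576>An^2$, a contradiction.

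Thus $D<K$. By Cramer's rule and the maximality of $D$, the vector of every cycle has the form $(av+bw)/D$ with integers $|a|,|b|\le D$. These vectors generate $\Lambda$. Choose a spanning tree of $Q$, label its edges by $0$, and label each other oriented edge by the vector of its fundamental cycle. The labelled graph determines $Y$. It has at most $12$ vertices, and parallel edges have different labels, so there are only finitely many possibilities.
\end{proof}

We can now state the classification on which our results depend. It is proved in Section \ref{sec:class}.

\begin{theorem}[Crystallographic case]\label{thm:class}
If $Y$ is a crystallographic graph with $c(Y)<2$, then $Y$ is isomorphic to one of $3.12^2$, $4.6.12$, $4.8^2$ and $6^3$.
\end{theorem}

\section{Graphs with one small ball}\label{sec:reduction}

Here we deduce Theorem \ref{thm:main} from Theorem \ref{thm:class}. If $L$ is a normal subgroup of $\Aut(X)$, let $X/L$ denote the simple graph whose vertices are the $L$-orbits, two distinct orbits being adjacent if some edge of $X$ joins them. This is again a transitive graph. The projection does not increase distances, and a path in $X/L$ can be lifted starting from any vertex above its initial point. It follows that
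\begin{equation}\label{eq:quotient}
\beta_X(n)\ge\beta_{X/L}(n)\qquad\text{and}\qquad\sigma_X(n)\ge\sigma_{X/L}(n).
\end{equation}
We use the following special case of the finitary version of Trofimov's theorem \cite{trofimov}.

\begin{theorem}[Tessera--Tointon {\cite[Corollary 2.4]{tt}}]\label{thm:tt}
There is an absolute constant $M\in\mathbb N$ such that, if $X$ is a transitive graph and $\beta_X(n)\le n^3$ for some $n\ge M$, then $\Aut(X)$ has a normal subgroup $H$ with finite orbits such that the group induced by $\Aut(X)$ on $X/H$ has vertex stabilisers of order at most $M$ and a nilpotent subgroup of index at most $M$.
\end{theorem}

\begin{prop}\label{prop:reduction}
For every $A\ge1$ there is an integer $n_2(A)$ with the following property. If $X$ is a transitive graph of superlinear growth and $\beta_X(n)\le An^2$ for some $n\ge n_2(A)$, then $\Aut(X)$ has a normal subgroup $L$ such that $X/L$ is isomorphic to a member of $\mathcal Y_A$.
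\end{prop}

\begin{proof}
We may assume that $n\ge\max\{A,M\}$, so that Theorem \ref{thm:tt} applies. Let $G_1$ be the group induced on $X_1=X/H$, and let $N\le G_1$ be nilpotent of index at most $M$. The finite symmetric set $S=\{g\in G_1:d(go,o)\le1\}$ generates $G_1$, and $|S^n|\le M\beta_X(n)$. By the Reidemeister--Schreier process, $N$ is generated by $U=N\cap S^{2M}$; see \cite[Lemma 4.2]{bt}.

We claim that, if $n$ is large in terms of $A$, then $[N,N]$ is finite and $N/[N,N]$ has torsion-free rank at most $2$. If the rank is at least $3$, choose $x,y,z\in U$ with independent images in $N/[N,N]$. If $[N,N]$ is infinite then so is $[N,N]/[N,[N,N]]$, since otherwise all later factors of the lower central series would be finite as well. In this case choose $x,y\in U$ such that $z=[x,y]$ has infinite order modulo $[N,[N,N]]$. In both cases the elements $x^ay^bz^c$ are distinct; in the second, one recovers $a$ and $b$ by taking commutators with $y$ and $x$ in $N/[N,[N,N]]$. Those with $0\le a,b,c\le n/(12M)$ lie in $S^n$. Hence $(n/(12M))^3\le MAn^2$, which fails for large $n$. This proves the claim.

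Thus $G_1$ is virtually $\Z^d$ with $d\le2$. As the orbits of $H$ all have the same finite size, $X_1$ has superlinear growth, and so $d=2$. A virtually $\Z^2$ group acts properly and cocompactly by isometries on the Euclidean plane, so $G_1$ has a finite normal subgroup $K$ with $G_1/K$ crystallographic. Let $L$ be the preimage of $K$ in $\Aut(X)$. Then $G_1/K$ acts on $X/L$ vertex-transitively with finite stabilisers. The result now follows from \eqref{eq:quotient} and Lemma \ref{lem:finite}.
\end{proof}

When the quotient is one of the four tilings we need to improve \eqref{eq:quotient}.

\begin{lemma}\label{lem:double}
Suppose that $Y=X/L$ is one of the tilings in \eqref{eq:table}. Then either $X\cong Y$, or $\beta_X(n)\ge2\beta_Y(n-12)$ for all $n\ge12$.
\end{lemma}

\begin{proof}
If some $L$-orbit contains two distinct vertices at distance at most $12$ then, as $L$ is normal and $X$ is transitive, every vertex is within distance $12$ of another vertex in its orbit. This gives the inequality. Otherwise the projection $X\to Y$ is a covering map, and the boundary of each face, having length at most $12$, lifts only to closed walks. Since the plane is simply connected and $X$ is connected, the covering is an isomorphism.
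\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:class}]
By taking $C$ large we may restrict attention to radii $n\ge\max\{12,n_2(2)\}$ with $\beta_X(n)\le2n^2$. Proposition \ref{prop:reduction} then gives a quotient $Y=X/L$ in the finite family $\mathcal Y_2$. If $c(Y)\ge2$, then \eqref{eq:quotient} and Lemma \ref{lem:shape} give $\beta_X(n)\ge2n^2-O(n)$, where the implied constant is absolute because $\mathcal Y_2$ is finite. If $c(Y)<2$, then $Y$ is one of the four tilings. By hypothesis $X\not\cong Y$, so Lemma \ref{lem:double} and \eqref{eq:table} give $\beta_X(n)\ge\frac94n^2-O(n)$.
\end{proof}

\section{The four tilings}\label{sec:class}

This section contains the proof of Theorem \ref{thm:class}. Throughout, $Y$ is a crystallographic graph with $c(Y)<2$. Its degree is at least $3$, since it has quadratic growth.

The idea is that a short closed walk with non-zero vector makes $P$ large. We use this in two forms, both immediate from \eqref{eq:walk}. If closed walks of lengths at most $\ell$ and $\ell'$ have vectors $v$ and $w$, then $P$ contains the parallelogram with vertices $\pm v/\ell$ and $\pm w/\ell'$, and so
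\begin{equation}\label{eq:par}
c(Y)\ge\frac{2m\,|\det(v,w)|}{\ell\ell'}.
\end{equation}
The determinant here is an integer. If $F$ contains a rotation of order $3$, and some closed walk of length at most $\ell$ has vector $v\ne0$, then $P$ contains the regular hexagon centred at $0$ with vertex $v/\ell$, and so
\begin{equation}\label{eq:hex}
c(Y)\ge\frac{3m}{\ell^2}.
\end{equation}

\subsection{Loops and multiple edges}

\begin{lemma}\label{lem:multi}
If $Q$ is not simple then $Y\cong6^3$.
\end{lemma}

\begin{proof}
If $Q$ had a loop then, by the surjectivity of \eqref{eq:hom}, some cycle would have a vector independent of that of the loop. As cycles have length at most $m$, \eqref{eq:par} would give $c(Y)\ge2$. So $Q$ has no loops, $m\ge2$, and $Q$ has a $2$-cycle.

Suppose that $m=2$, and choose vertices $x,y$ of $Y$ in the two $\Lambda$-orbits. Let $Z$ be the set of $\lambda\in\Lambda$ with $\lambda y$ adjacent to $x$. Then $P=\frac12(\conv Z-\conv Z)$, so the Brunn--Minkowski inequality gives $c(Y)\ge2\area(\conv Z)$. The lattice polygon $\conv Z$ therefore has area strictly between $0$ and $1$. By Pick's theorem $Z$ consists of the three vertices of a triangle of area $\frac12$, and so $Y\cong6^3$.

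Now suppose that $m\ge3$. By \eqref{eq:hex}, $F$ has no rotation of order $3$. If it had a rotation of order $4$ then $m\ge4$ and there would be $2$-cycles with independent vectors, contrary to \eqref{eq:par}. Hence $F=D_2$ and $m=4$. By \eqref{eq:par} again, the vectors of all $2$-cycles lie on one line, which is $F$-invariant. Let $v$ be a longest such vector, and define the \emph{height} of a closed walk $\gamma$ to be $\det(v,v(\gamma))$. It vanishes on $2$-cycles, so depends only on the sequence of vertices of $\gamma$, and its absolute value is preserved by $F$. It does not vanish identically.

The simple graph underlying $Q$ is $K_4$ or a $4$-cycle. In the first case, orient the four triangles as the boundary of a tetrahedron. Their heights sum to zero, and have the same non-zero absolute value, since $F$ permutes them transitively and they generate the homology of $K_4$. Two of them therefore have the same height, and their sum is a $4$-cycle whose height has absolute value at least $2$. Then \eqref{eq:par} gives $c(Y)\ge2$, a contradiction.

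So $Q$ is a $4$-cycle in which some sides are multiple edges. Opposite sides are equivalent under $F$. Thus two opposite sides carry $2$-cycles with vector $v$, while on each of the other two the longest vector of a $2$-cycle is $\pm av$ for some $a\in[0,1]$, where we put $a=0$ if these sides are single edges. The $4$-cycles going round $Q$ in a given direction all have the same height $h\ne0$, and two of their vectors differ by $(2+2a)v$. Hence $P$ contains a trapezium whose parallel sides are $[-v/2,v/2]$ and a segment of length $\frac12(1+a)|v|$ at distance $|h|/(4|v|)$ from it. It also contains the negative of this trapezium, and so
\[
c(Y)\ge4\cdot\Big(1+\frac{1+a}2\Big)\frac{|h|}4=\frac{(3+a)|h|}2.
\]
It follows that $|h|=1$ and $a<1$. Then $v$ is primitive in $\Lambda$, so $a=0$ and each multiple side consists of exactly two edges. These double edges lift to bi-infinite paths, each of which is shifted two steps by $v$. As $|h|=1$, the paths are arranged in a single sequence indexed by $\Z$, and the single edges join the vertices of each path alternately to the preceding and the following path, in a way that commutes with $v$. This is the brick-wall description of $6^3$.
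\end{proof}

From now on $Q$ is simple. Its degree is at least $3$, so $m\in\{4,6,8,12\}$. An element of $F$ fixing every vertex of $Q$ acts trivially on $H_1(Q;\Z)$, and so is trivial by \eqref{eq:hom}. Since the set of vertices fixed by a normal subgroup of $F$ is $F$-invariant, a normal subgroup of prime order fixes no vertex.

\subsection{Quotients with four or six vertices}

\begin{lemma}\label{lem:46}
If $m=4$ then $Y\cong4.8^2$. If $m=6$ then $Y\cong3.12^2$ or $Y\cong6^3$.
\end{lemma}

\begin{proof}
If $m=4$ then $Q=K_4$. Every point group of order divisible by $4$ contains $-I$, which is central and so acts on the vertices as a double transposition, say $(13)(24)$. It preserves the oriented cycle $1234$, whose vector is therefore zero. The quotient of $H_1(K_4;\Z)$ by this cycle is $\Z^2$, so the cycle generates the kernel of \eqref{eq:hom}. The resulting covering is the square lattice with each vertex replaced by a $4$-cycle, opposite vertices of which carry the edges in opposite directions. This is $4.8^2$.

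If $m=6$ then $F$ contains a rotation $r$ of order $3$, and $\langle r\rangle$ is normal. By \eqref{eq:hex}, every triangle in $Q$ has vector zero. The complement of $Q$ is regular of degree at most $2$, so $Q$ is $K_6$, the octahedron, the triangular prism or $K_{3,3}$. The first two are impossible, because their homology is generated by triangles.

If $Q$ is the prism, contracting its two triangles leaves two vertices joined by three edges, with homology $\Z^2$. So the triangles generate the kernel of \eqref{eq:hom}, and $Y$ is obtained from $6^3$ by replacing each vertex by a triangle. This is $3.12^2$.

If $Q=K_{3,3}$, then $r$ permutes each side cyclically. The edges fall into three $\langle r\rangle$-orbits, each a perfect matching, and the union of any two is a hexagon. These hexagons are preserved by $r$ together with their orientations, so their vectors are zero. They are the faces of the standard embedding of $K_{3,3}$ in the torus. Hence they generate the kernel of \eqref{eq:hom}, and $Y$ is the lift of this embedding to the plane, namely $6^3$.
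\end{proof}

\subsection{Quotients with eight or twelve vertices}

In the remaining cases $F$ is $D_4$ or $D_6$ and $m=|F|$. So $Y$ is the Cayley graph of $G$ with respect to a symmetric generating set $S$ not containing the identity. Since $Q$ is simple, the elements of $S$ have distinct, non-trivial linear parts. If $s\in S$ reverses orientation then $s^{-1}$ has the same linear part, so $s=s^{-1}$. Thus $S$ consists of rotations, and of reflections whose mirrors are pairwise non-parallel. It contains at least one reflection, and its elements have no common fixed point. A word of length $\ell$ in $S$ that represents a translation gives a closed walk of length $\ell$ in $Q$ with that vector.

\begin{lemma}\label{lem:12}
If $m=12$ then $Y\cong4.6.12$.
\end{lemma}

\begin{proof}
By \eqref{eq:hex}, a translation represented by a word of length at most $4$ is trivial. Suppose that $S$ contains a rotation $r$. If $s\in S$ is a reflection then $(sr)^2$ is a translation, and if $s\in S$ is a rotation then $[s,r]$ is a translation. In either case $srs^{-1}=r^{\pm1}$, so every element of $S$ fixes the centre of $r$, which is impossible.

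So $S$ consists of reflections. Measuring angles in multiples of $\pi/6$, their mirrors have distinct directions $\theta_s\in\Z/6\Z$. If $a,b,c,d\in S$ satisfy $a\ne b$ and
\begin{equation}\label{eq:directions}
\theta_a+\theta_c=\theta_b+\theta_d,
\end{equation}
then $abcd$ is a translation, so $ab=dc$. The mirrors of $a,b,c,d$ then all pass through the centre of this rotation.

Choose three mirrors with no common point. By \eqref{eq:directions} with $d=b$, their directions do not form an arithmetic progression, so up to symmetry they are $0,1,3$. A fourth mirror with direction $2$ or $4$ would make these three concurrent, because $0+3=1+2$ and $0+4=1+3$. So would a mirror with direction $5$, because $1+5=0+0=3+3$ in $\Z/6\Z$. Hence $S$ consists of the reflections in the sides of a triangle with angles $\pi/2,\pi/3,\pi/6$, and $Y\cong4.6.12$.
\end{proof}

\begin{lemma}\label{lem:8}
If $m=8$ then $Y\cong4.8^2$.
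\end{lemma}

\begin{proof}
Identify the plane with $\C$ so that $\Lambda=\Z[i]$. Applying \eqref{eq:par} with $w=iv$ shows that
\begin{equation}\label{eq:short}
|v|^2\in\{0,1\}\quad\text{whenever the translation by $v$ is a word of length at most $4$ in $S$.}
\end{equation}

\emph{Case 1: $S$ contains a quarter-turn.} We may take it to be $r(x)=ix$. If $S$ contains a half-turn $z(x)=t-x$, then $zr^2$ and $zrzr^{-1}$ are the translations by $t$ and $(1-i)t$. Hence $|t|^2$ is an integer, and \eqref{eq:short} gives $t=0$. So every rotation in $S$ fixes $0$.

For a reflection $s\in S$ put $t_s=s(0)$; this vector is perpendicular to the mirror of $s$. Then $(sr)^2$ is the translation by $(1+i)t_s$, so $|t_s|^2\in\{0,\frac12\}$. Since $0$ is not a common fixed point, some reflection $a\in S$ has $|t_a|^2=\frac12$. We check that any element of $S$ other than $a$ and $r^{\pm1}$ would contradict \eqref{eq:short}.
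\begin{itemize}
\item If $z=r^2\in S$, then $(az)^2$ is the translation by $2t_a$, and $|2t_a|^2=2$.
\item If $b\in S$ has mirror perpendicular to that of $a$, then $arbr^{-1}$ and $ar^{-1}br$ are the translations by $t_a\mp it_b$. One of these has squared length $(|t_a|+|t_b|)^2$, which is $\frac12$ or $2$.
\item If $b\in S$ has mirror at angle $\pi/4$ to that of $a$, then one of $abr^{\pm1}$ is the translation by $a(t_b)$. Its squared length is $\frac12$ if $t_b=0$, and $1\pm1/\sqrt2$ otherwise.
\end{itemize}
Thus $S=\{a,r,r^{-1}\}$. The mirrors of the four conjugates $r^jar^{-j}$ bound a square, and $G$ acts simply transitively on the pairs consisting of a tile of the resulting square tiling and a side of that tile. The generators $r^{\pm1}$ move to an adjacent side of the same tile, and $a$ moves across the side. Hence $Y\cong4.8^2$.

\smallskip
\emph{Case 2: $S$ contains no quarter-turn.} Call a reflection \emph{diagonal} if its mirror is parallel to $1+i$ or $1-i$, and \emph{axial} if it is parallel to $1$ or $i$. Both kinds occur in $S$, since $F=D_4$. Non-zero vectors of $\Z[i]$ in a diagonal direction have squared length at least $2$. By \eqref{eq:short}, therefore, a word of length $4$ that is a translation in a diagonal direction is trivial.

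Suppose that $S$ contains a half-turn $z$, with centre $p$. Let $a,b\in S$ be any axial and any diagonal reflection, and let their mirrors meet at $q$. The translation $(bz)^2$ is diagonal, hence trivial, so $b$ fixes $p$. Also $(ab)^2$ is the half-turn about $q$, so $2(p-q)\in\Lambda$, and hence $2(p-q)=k(1\pm i)$ for some $k\in\Z$. The distance from $p$ to the mirror of $a$ is then $|k|/2$, so $(az)^2$ is a translation of length $2|k|$. By \eqref{eq:short} we have $k=0$, and $a$ fixes $p$ too. Thus $p$ is a common fixed point of $S$, which is impossible.

So $S$ consists of three or four reflections. Suppose that there are four, with $b,d$ diagonal. For each axial $a\in S$, the word $b\cdot ada$ is a diagonal translation, so $b=ada$, and the mirror of $a$ passes through the point where those of $b$ and $d$ meet. This again gives a common fixed point. Hence $S$ consists of the reflections in the sides of a triangle, whose angles must be $\pi/2,\pi/4,\pi/4$. Therefore $Y\cong4.8^2$.
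\end{proof}

Lemmas \ref{lem:multi}--\ref{lem:8} cover all cases. This proves Theorem \ref{thm:class}, and with it Theorem \ref{thm:main}.

\section{Spheres}\label{sec:spheres}

By Lemma \ref{lem:shape}, the spheres of a crystallographic graph have size about $2c(Y)n$ on average. To prove Theorem \ref{thm:spheres} we show that, up to a bounded error, they never fall below half of this.

\begin{lemma}\label{lem:spheres}
Every crystallographic graph $Y$ satisfies $\sigma_Y(n)\ge c(Y)n-O_Y(1)$.
\end{lemma}

\begin{proof}
We first note that for all $p,e\in\R^2$ we have
\begin{equation}\label{eq:average}
\frac1{|F|}\sum_{f\in F}|\det(fp,e)|\ge\frac12|\det(p,e)|.
\end{equation}
If $F$ has no rotation of order at least $3$, this holds because at least half of its elements are $\pm I$. Otherwise every $F$-invariant quadratic form is a multiple of the standard one, so $|F|^{-1}\sum_f\langle fp,p\rangle fp=\frac12|p|^2p$. Taking the determinant with $e$ and using $|\langle fp,p\rangle|\le|p|^2$ gives \eqref{eq:average}.

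In the rest of the proof all constants may depend on $Y$. Let $E=[p,p+e]$ be an edge of $P$, and write $p=v/\ell$, where $v$ is the vector of a cycle $\gamma$ of length $\ell$. For $f\in F$, the preimage of the cycle $f\gamma$ in $Y$ is a disjoint union of bi-infinite paths, which we call \emph{$f$-strands}. They are permuted transitively by $\Lambda$, with stabiliser $\Z fv$. We may assign to each $f$-strand, $\Lambda$-equivariantly, a line parallel to $fv$ at bounded Hausdorff distance from its image under $\phi$. As $\Lambda$ has covolume $1$, the number of $f$-strands whose line crosses the segment $nE$ transversally is $n|\det(fv,e)|+O(1)$.

On the cone over $E$ the norm $\|\cdot\|$ is linear, and it varies at a non-zero rate along each of these lines. By Lemma \ref{lem:shape}, there are therefore constants $R_0$ and $R$ with the following property. If the line of a strand crosses $nE$ at a point $x$ at distance at least $R$ from its endpoints, then the disc of radius $R_0$ about $x$ lies in the interior of the cone, and contains the image of a subpath of the strand joining a vertex with $d(o,\cdot)<n$ to a vertex with $d(o,\cdot)>n$. This subpath meets the sphere of radius $n$. Only $O(1)$ strands are excluded by the condition on $x$.

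Each vertex of $Q$ lies on $f\gamma$ for exactly $\ell|F|/m$ elements $f\in F$. So each vertex of $Y$ lies on exactly $\ell|F|/m$ strands, counting over all $f$. The number of vertices at distance $n$ from $o$ that $\phi$ maps into the interior of the cone over $E$ is thus at least
\[
\frac m{\ell|F|}\sum_{f\in F}n|\det(fv,e)|-O(1)\ge\frac{mn}2|\det(p,e)|-O(1),
\]
by \eqref{eq:average}. The numbers $\frac12|\det(p,e)|$ sum to $\area(P)$ as $E$ runs over the edges of $P$, and the lemma follows.
\end{proof}

To pass from a small sphere to a small ball we use the isoperimetric inequality of Coulhon and Saloff-Coste, in the form valid for all transitive graphs; see \cite{lms} or \cite[Lemma 10.46]{lp}. It states that if $B$ is a finite set of vertices of an infinite transitive graph $X$, and $r$ is the least integer with $\beta_X(r)\ge2|B|$, then at least $|B|/(2r)$ vertices of $B$ have a neighbour outside $B$.

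\begin{proof}[Proof of Theorem \ref{thm:spheres}]
By Theorem \ref{thm:main} and \eqref{eq:table}, there is an absolute constant $\delta\in(0,1)$ such that $\beta_X(r)\ge\delta r^2$ for all $r$. Apply the isoperimetric inequality to the ball of radius $n$. We have $r\le2\sqrt{2\beta_X(n)/\delta}$, and so
\[
\sigma_X(n)\ge\sqrt{\delta\beta_X(n)/32}.
\]
We may assume that $\sigma_X(n)\le2n$, and then $\beta_X(n)\le An^2$ with $A=128/\delta$. By taking $C'\ge2n_2(A)$ we may also assume that $n\ge n_2(A)$. Proposition \ref{prop:reduction} now gives a quotient $Y=X/L$ in the finite family $\mathcal Y_A$, and $\sigma_X(n)\ge\sigma_Y(n)$ by \eqref{eq:quotient}.

If $c(Y)\ge2$ then $\sigma_Y(n)\ge2n-O_Y(1)$ by Lemma \ref{lem:spheres}. If $c(Y)<2$ then $Y$ is one of the four tilings by Theorem \ref{thm:class}, and the same bound follows from \eqref{eq:T} and \eqref{eq:bott}. Since $\mathcal Y_A$ is finite, the additive constant can be chosen independently of $X$.
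\end{proof}

\begin{thebibliography}{99}

\bibitem{bgt} E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem{bt} E. Breuillard and M. C. H. Tointon, \emph{Nilprogressions and groups with moderate growth}, Adv. Math. \textbf{289} (2016), 1008--1055.

\bibitem{burago} D. Yu. Burago, \emph{Periodic metrics}, in: Representation theory and dynamical systems, Adv. Soviet Math. \textbf{9}, Amer. Math. Soc., 1992, 205--210.

\bibitem{eon} J.-G. Eon, \emph{Topological density of nets: a direct calculation}, Acta Cryst. A \textbf{60} (2004), 7--18.

\bibitem{fritz} T. Fritz, \emph{Velocity polytopes of periodic graphs and a no-go theorem for digital physics}, Discrete Math. \textbf{313} (2013), 1289--1301.

\bibitem{gss} C. Goodman-Strauss and N. J. A. Sloane, \emph{A coloring-book approach to finding coordination sequences}, Acta Cryst. A \textbf{75} (2019), 121--134.

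\bibitem{humphreys} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{is.groups} W. Imrich and N. Seifter, \emph{A bound for groups of linear growth}, Arch. Math. \textbf{48} (1987), 100--104.

\bibitem{is.graphs} W. Imrich and N. Seifter, \emph{A note on the growth of transitive graphs}, Discrete Math. \textbf{73} (1988/89), 111--117.

\bibitem{justin} J. Justin, \emph{Groupes et semi-groupes \`a croissance lin\'eaire}, C. R. Acad. Sci. Paris S\'er. A \textbf{273} (1971), 212--214.

\bibitem{lmtt} R. Lyons, A. Mann, R. Tessera and M. Tointon, \emph{Explicit universal minimal constants for polynomial growth of groups}, J. Group Theory \textbf{26} (2023), 29--53.

\bibitem{lms} R. Lyons, B. J. Morris and O. Schramm, \emph{Ends in uniform spanning forests}, Electron. J. Probab. \textbf{13} (2008), 1702--1725.

\bibitem{lp} R. Lyons and Y. Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

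\bibitem{tt} R. Tessera and M. C. H. Tointon, \emph{A finitary structure theorem for vertex-transitive graphs of polynomial growth}, Combinatorica \textbf{41} (2021), 263--298.

\bibitem{trofimov} V. I. Trofimov, \emph{Graphs with polynomial growth}, Mat. Sb. (N.S.) \textbf{123(165)} (1984), 407--421.

\bibitem{wvdd} A. J. Wilkie and L. van den Dries, \emph{An effective bound for groups of linear growth}, Arch. Math. \textbf{42} (1984), 391--396.

\end{thebibliography}

\end{document}
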